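\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{conv}[equation]{Conventions}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\Vir}{{\rm Vir}}

\begin{document}

\title[Simplicity of modules induced from polynomial subalgebras]{A short proof of the simplicity criterion for Virasoro modules induced from polynomial subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ondrus and Wiesner determined when a tensor product of Virasoro modules induced from polynomial subalgebras, together with a locally annihilated module, is simple. We give a short, self-contained proof of their theorem. By the Chinese remainder theorem, every submodule is stable under the action on each tensor factor separately. A single factor is then handled by descending a chain of subalgebras of codimension one, so that each step involves a polynomial in only one variable. The only Lie-theoretic input is the PBW theorem.
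\end{abstract}

\maketitle

\section{Introduction}

We work over the field $\cc$ of complex numbers, and we write $\cc^\times=\cc\setminus\{0\}$ and $\partial=\frac{d}{dt}$. The Virasoro algebra $\Vir$ has basis $\{z,e_j\mid j\in\z\}$, where $z$ is central and
$$
[e_j,e_k]=(k-j)e_{j+k}+\delta_{k,-j}\frac{j^3-j}{12}z.
$$
Sending $e_j$ to $t^{j+1}\partial$ and $z$ to $0$ gives a homomorphism $\theta$ from $\Vir$ onto the Witt algebra $W=\cc[t^{\pm}]\partial$.

Many simple $\Vir$-modules have the property that each vector is killed by $e_j$ for all large $j$. Highest weight modules and the Whittaker modules of L\"u, Guo and Zhao \cite{LGZ11} are examples, and Mazorchuk and Zhao \cite{MZ14} described the whole class. The modules $\Omega(\lambda,b)$ of L\"u and Zhao \cite{LZ14} lie outside this class. Tan and Zhao \cite{TZ16,TZ13} decided when tensor products of the two kinds of module are simple.

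Ondrus and Wiesner \cite{OW18} extended these results to modules $V_\mu^f$ induced from the polynomial subalgebras $\theta^{-1}(fW)$. Their main result, \cite[Theorem 5.6]{OW18}, is a simplicity criterion for
$$
V_{\mu_1}^{(t-\lambda_1)^{n_1}}\otimes\cdots\otimes V_{\mu_k}^{(t-\lambda_k)^{n_k}}\otimes V,
$$
where $V$ has the annihilation property above. Their proof orders PBW monomials lexicographically. It uses four computational lemmas to control commutators and leading terms, and three further lemmas to show that the tensor product is cyclic. Pham \cite[Theorems 4.19 and 4.20]{P25} later treated the simplicity of the induced modules in the setting of the orbit method, again by ordering PBW monomials.

In this paper we prove the criterion with no ordering of monomials and no separate proof of cyclicity. We first show that a submodule is stable under the action on each factor separately, which reduces the problem to one root $\lambda$. We then move a nonzero vector down the filtration given by order of vanishing at $\lambda$. Each step extracts the top coefficient of a polynomial in one variable, by means of the binomial formula \eqref{eqn:binomial}.

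Several ingredients have earlier sources. The lowering operators we use are essentially those of \cite[Section 4.3]{OW18} and \cite[Lemma 7]{MZ14}. For polynomial vector fields, the two cases in the proof of Proposition \ref{prop:large} correspond to known simplicity statements, namely \cite[Lemma 7]{MZ14} (see also \cite[Theorem 4.9]{CGLZZ25}) and \cite[Lemma 2]{LZ13}. Induction through subalgebras of codimension one is familiar from the theory of solvable Lie algebras \cite{D96}. Coprime polynomials already appear in \cite[Section 5]{OW18}, and Lemma \ref{lem:separate} is close to the tensor product criterion \cite[Theorem 7]{LZ13}. That criterion rests on Schur's lemma and the Jacobson density theorem, which we avoid by carrying a multiplicity space through the argument. None of these results is assumed below. What is new is the shorter proof, not the criterion.

Section \ref{sec:characters} describes the one-dimensional modules for polynomial subalgebras, and Section \ref{sec:oneroot} treats polynomials with one root. The criterion is Theorem \ref{thm:main} of Section \ref{sec:tensor}. In Section \ref{sec:general}, we deduce the simplicity criterion for $V_\mu^f$ with $f$ arbitrary.

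\section{One-dimensional representations of polynomial subalgebras}\label{sec:characters}

This section recovers the facts we need from \cite[Section 3]{OW18}. Let $f=\sum_i c_it^i\in\cc[t]$ with $c_0\neq0$. The \emph{polynomial subalgebra} $\Vir^f=\theta^{-1}(fW)$ is spanned by $z$ and the elements $x_j^f=\sum_i c_ie_{j+i}$, $j\in\z$. A homomorphism $\mu:\Vir^f\to\cc$ determines a one-dimensional module $\cc_\mu$ and an induced module
$$
V_\mu^f=U(\Vir)\otimes_{U(\Vir^f)}\cc_\mu,
$$
with generator $v_\mu=1\otimes1$.

\begin{lem}\label{lem:characters}
The homomorphisms $\Vir^f\to\cc$ are the pullbacks under $\theta$ of the linear forms on $fW$ that vanish on $f^2W$.
\end{lem}

\begin{proof}
The defining relations give $[x_{-2}^f,x_2^f]-2[x_{-1}^f,x_1^f]=-\frac12c_0^2z$, so every homomorphism kills $z$. In $W$ we have $[fa,fb]=f^2[a,b]$ and $[W,W]=W$. Hence $[fW,fW]=f^2W$.
\end{proof}

We may therefore view $\mu$ as a form on $fW$, and $V_\mu^f$ as the $W$-module $U(W)\otimes_{U(fW)}\cc_\mu$.

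\begin{conv}\label{conv:one}
In the rest of this section and in Section \ref{sec:oneroot}, $f=(t-\lambda)^n$ with $\lambda\in\cc^\times$ and $n\ge1$, and $\mu:\Vir^f\to\cc$ is a homomorphism. For $m\ge0$, put
$$
L_m=(t-\lambda)^m\partial,\qquad W_m=(t-\lambda)^mW=\cc L_m\oplus W_{m+1}.
$$
\end{conv}

For $i+m\ge1$, we have
\begin{equation}\label{eqn:bracket}
[L_m,L_i]=(i-m)L_{m+i-1},\qquad [W_m,W_i]\subseteq W_{m+i-1}.
\end{equation}

Define $p:\z\to\cc$ by $\mu(x_j^f)=p(j)\lambda^j$, and let $(\Delta p)(j)=p(j+1)-p(j)$. Induction on $s\ge0$ gives $\mu(t^{j+1}L_{n+s})=\lambda^{j+s}(\Delta^sp)(j)$. Since $\mu(W_{2n})=0$, the function $p$ is a polynomial of degree less than $n$. Its degree $r$ is called the \emph{degree} of $\mu$. The same formula shows that, for $s\ge0$,
\begin{equation}\label{eqn:degree}
\mu(W_{n+s})=0\quad\Longleftrightarrow\quad s>r.
\end{equation}

We give the zero polynomial degree $-\infty$. In \cite{OW18} it has degree $-1$. This affects the condition $r\ge n-2$ only when $n=1$ and $\mu=0$. That case has to be excluded from the criterion, since $V_0^{t-\lambda}$ is not simple, as noted in \cite[Section 4.2]{OW18}.

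\section{The induced modules for a single root}\label{sec:oneroot}

We keep Conventions \ref{conv:one} and let $r$ be the degree of $\mu$.

\begin{lem}\label{lem:killed}
Each vector of $V_\mu^f$ is killed by $W_m$ for all large $m$.
\end{lem}

\begin{proof}
We have $W_{2n}v_\mu=0$. If $W_mw=0$ and $a\in W$, then $W_{m+1}aw=0$ by \eqref{eqn:bracket}.
\end{proof}

\subsection{Homomorphisms of small degree}

\begin{prop}\label{prop:small}
If $r<n-2$, then $V_\mu^f$ is not simple.
\end{prop}

\begin{proof}
Extend $\mu$ to a linear form $\mu'$ on $W_{n-1}$ by $\mu'(L_{n-1})=0$. Either $\mu'=0$, or $n\ge3$ and $\mu(W_{2n-2})=0$ by \eqref{eqn:degree}. In both cases $\mu'$ is a homomorphism, by Lemma \ref{lem:characters}. So there is a module map $V_\mu^f\to V_{\mu'}^{(t-\lambda)^{n-1}}$ with $v_\mu\mapsto v_{\mu'}$. It kills $L_{n-1}v_\mu$. By the PBW theorem, both $v_{\mu'}$ and $L_{n-1}v_\mu$ are nonzero, so the kernel is a nonzero proper submodule.
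\end{proof}

\subsection{Homomorphisms of large degree}

In any associative algebra, induction on $j$ gives
\begin{equation}\label{eqn:binomial}
ay^j=\sum_{l=0}^j\binom jl y^{j-l}a_l,\qquad\text{where } a_0=a,\quad a_{l+1}=[a_l,y].
\end{equation}

\begin{prop}\label{prop:large}
Suppose $r\ge n-2$. Let $X$ be a vector space, and let $W$ act on $V_\mu^f\otimes X$ through the first factor. Then every nonzero submodule $K$ contains $v_\mu\otimes\xi$ for some $0\ne\xi\in X$.
\end{prop}

\begin{proof}
Put $N=n+r$, so that $N\ge n$ and $N\ge 2n-2$. By \eqref{eqn:degree}, $\mu(W_{N+1})=0$ and $\mu(L_N)\neq0$. The subspaces $M_i=U(W_i)v_\mu\otimes X$ form a chain
$$
V_\mu^f\otimes X=M_0\supseteq M_1\supseteq\cdots\supseteq M_n=v_\mu\otimes X.
$$
Since $W_{N+1}$ is an ideal of $W_1$ that kills $v_\mu$, we have
\begin{equation}\label{eqn:kills}
W_{N+1}M_1=0.
\end{equation}

It suffices to show, for $0\le i<n$, that $K\cap M_i\neq0$ implies $K\cap M_{i+1}\neq0$. Let $0\neq w\in K\cap M_i$. As $W_i=\cc L_i\oplus W_{i+1}$, the PBW theorem lets us write
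$$
w=\sum_{j=0}^d L_i^jw_j,\qquad w_j\in M_{i+1},\quad w_d\neq0.
$$

\emph{Case $i\ge1$.} Put $m=N+1-i$. Then $m\ge n>i$, because $N\ge2n-2$. Since $[W_m,W_{i+1}]\subseteq W_{N+1}$, equation \eqref{eqn:kills} shows that the actions of $W_m$ and $W_{i+1}$ on $M_{i+1}$ commute. Hence each $b\in W_m$ acts on all of $M_{i+1}$ by the scalar $\mu(b)$, as it does on $v_\mu\otimes X$.

Apply \eqref{eqn:binomial} with $a=L_m$ and $y=L_i$. Every $a_l$ lies in $W_m$, since $i\ge1$. So the operator $D_i=L_m-\mu(L_m)$ satisfies
\begin{equation}\label{eqn:lower}
D_iL_i^ju=\sum_{l=1}^j\binom jl\mu(a_l)L_i^{j-l}u\qquad(u\in M_{i+1}).
\end{equation}
Here $\mu(a_1)=(i-m)\mu(L_N)\neq0$. Thus $D_i^dw=d!\,\mu(a_1)^dw_d$ is a nonzero element of $K\cap M_{i+1}$.

\emph{Case $i=0$.} Apply \eqref{eqn:binomial} with $a=L_{N+d}$ and $y=L_0$. For $l\le d$, the element $a_l$ is a nonzero multiple of $L_{N+d-l}$, and for $l<d$ it kills $M_1$ by \eqref{eqn:kills}. Therefore $L_{N+d}w=a_dw_d$, and so $L_Nw_d\in K\cap M_1$.

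To see that $L_Nw_d\ne0$, note that $L_N-\mu(L_N)$ is locally nilpotent on $M_1$. Indeed, it is zero on $M_1$ if $n=1$, and it is the operator $D_1$ of \eqref{eqn:lower} if $n\ge2$. As $\mu(L_N)\ne0$, it follows that $L_N$ is injective on $M_1$.
\end{proof}

\section{Tensor products}\label{sec:tensor}

A $\Vir$-module $V$ is \emph{$\Vir^+$-locally annihilated} if each of its vectors is killed by $e_j$ for all large $j$. We place no condition on the action of $z$.

\begin{conv}\label{conv:many}
Let $\lambda_1,\ldots,\lambda_k\in\cc^\times$ be distinct, and let $n_1,\ldots,n_k\ge1$. For each $i$, put $f_i=(t-\lambda_i)^{n_i}$, let $\mu_i:\Vir^{f_i}\to\cc$ be a homomorphism of degree $r_i$, and write $V_i=V_{\mu_i}^{f_i}$ and $v_i=v_{\mu_i}$. Let $V$ be a $\Vir^+$-locally annihilated module, and set
$$
T=V_1\otimes\cdots\otimes V_k\otimes V.
$$
For $a\in\Vir$, let $a^{(i)}$ be the operator on $T$ that applies $a$ to the factor $V_i$ alone, and let $a^{(0)}$ apply $a$ to $V$ alone. Thus $a$ acts on $T$ as $\sum_{i=0}^ka^{(i)}$.
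\end{conv}

\begin{lem}\label{lem:separate}
Every submodule $K$ of $T$ is stable under $a^{(i)}$ for all $a\in\Vir$ and $0\le i\le k$.
\end{lem}

\begin{proof}
Write $w\in K$ as a finite sum of pure tensors. By Lemma \ref{lem:killed}, there is $m\ge1$ such that, for every $j$, their components in $V_j$ are killed by $(t-\lambda_j)^mW$, and their components in $V$ are killed by all $e_l$ with $l\ge m-1$.

Fix $i\ge1$ and put $h=t^m\prod_{j\neq i}(t-\lambda_j)^m$. Both $t$ and $h$ are invertible in $\cc[t]/((t-\lambda_i)^m)$. So there is $g\in\cc[t]$ with
$$
gh\partial\equiv\theta(a)\pmod{(t-\lambda_i)^mW}.
$$
Since $t^m$ divides $gh$, we have $gh\partial=\theta(b)$ for some $b\in{\rm span}\{e_l\mid l\ge m-1\}$. Then $b^{(i)}w=a^{(i)}w$, while $b^{(j)}w=0$ for every $j\neq i$, including $j=0$. Hence $a^{(i)}w=bw\in K$. Finally, $a^{(0)}w=aw-\sum_{i\ge1}a^{(i)}w\in K$.
\end{proof}

\begin{thm}[{\cite[Theorem 5.6]{OW18}}]\label{thm:main}
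With Conventions \ref{conv:many}, the module
$$
T=\bigotimes_{i=1}^kV_{\mu_i}^{(t-\lambda_i)^{n_i}}\otimes V
$$
is simple if and only if $V$ is simple and $r_i\ge n_i-2$ for all $1\le i\le k$.
\end{thm}

\begin{proof}
If $T$ is simple, then so is each tensor factor, and Proposition \ref{prop:small} gives $r_i\ge n_i-2$.

Conversely, assume the stated conditions, and let $K$ be a nonzero submodule of $T$. Put $X_i=V_{i+1}\otimes\cdots\otimes V_k\otimes V$ for $0\le i\le k$. We claim that $K$ contains $v_1\otimes\cdots\otimes v_i\otimes\xi_i$ for some $0\ne\xi_i\in X_i$. For $i=0$ this says $K\neq0$. If the claim holds for $i-1$, then
$$
\{w\in V_i\otimes X_i\mid v_1\otimes\cdots\otimes v_{i-1}\otimes w\in K\}
$$
is nonzero. By Lemma \ref{lem:separate}, it is stable under the action on the factor $V_i$. So it contains a nonzero vector $v_i\otimes\xi_i$ by Proposition \ref{prop:large}, which proves the claim.

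Thus $K$ contains $v_1\otimes\cdots\otimes v_k\otimes\xi_k$ with $0\neq\xi_k\in V$. Each $v_i$ generates $V_i$, and $\xi_k$ generates $V$ because $V$ is simple. By Lemma \ref{lem:separate} we may act on the factors one at a time, so $K=T$.
\end{proof}

\section{Modules induced from an arbitrary polynomial subalgebra}\label{sec:general}

We close with the application to $V_\mu^f$ given in \cite[Section 6.2]{OW18}. Let $\lambda_i$, $n_i$ and $f_i$ be as in Conventions \ref{conv:many}, and put $f=f_1\cdots f_k$. By the Chinese remainder theorem, the natural maps
\begin{equation}\label{eqn:CRT}
W/fW\to\bigoplus_{i=1}^kW/f_iW,\qquad fW/f^2W\to\bigoplus_{i=1}^kf_iW/f_i^2W
\end{equation}
are bijective. The second bijection and Lemma \ref{lem:characters} show that each homomorphism $\mu:\Vir^f\to\cc$ is the restriction of $\mu_1+\cdots+\mu_k$ for unique homomorphisms $\mu_i:\Vir^{f_i}\to\cc$. Let $r_i$ be the degree of $\mu_i$.

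\begin{cor}
We have $V_\mu^f\cong\bigotimes_{i=1}^kV_{\mu_i}^{f_i}$. This module is simple if and only if $r_i\ge n_i-2$ for all $1\le i\le k$.
\end{cor}

\begin{proof}
The subalgebra $fW$ acts on $v_1\otimes\cdots\otimes v_k$ by $\mu$, so there is a module map $\phi$ sending $v_\mu$ to this vector. Give each induced module its PBW filtration, and give the tensor product the total filtration. Then $\phi$ is filtered, and the associated graded modules are the symmetric algebras $S(W/fW)$ and $S(\bigoplus_iW/f_iW)$.

The map ${\rm gr}\,\phi$ is $S(W)$-linear and sends $1$ to $1$. It is therefore the algebra isomorphism induced by the first map in \eqref{eqn:CRT}, and so $\phi$ is bijective. The simplicity criterion is Theorem \ref{thm:main} with $V$ the trivial one-dimensional module.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CGLZZ25} C. Cheng, W. Gao, S. Liu, K. Zhao and Y. Zhao, \emph{Quasi-Whittaker modules}, arXiv:2508.05917.

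\bibitem{D96} J. Dixmier, \emph{Enveloping Algebras}, Graduate Studies in Mathematics 11, Amer. Math. Soc., 1996.

\bibitem{LGZ11} R. L\"u, X. Guo and K. Zhao, \emph{Irreducible modules over the Virasoro algebra}, Doc. Math. \textbf{16} (2011), 709--721.

\bibitem{LZ13} R. L\"u and K. Zhao, \emph{Generalized oscillator representations of the twisted Heisenberg-Virasoro algebra}, arXiv:1308.6023.

\bibitem{LZ14} R. L\"u and K. Zhao, \emph{Irreducible Virasoro modules from irreducible Weyl modules}, J. Algebra \textbf{414} (2014), 271--287.

\bibitem{MZ14} V. Mazorchuk and K. Zhao, \emph{Simple Virasoro modules which are locally finite over a positive part}, Selecta Math. (N.S.) \textbf{20} (2014), 839--854. Numbering follows arXiv:1205.5937.

\bibitem{OW18} M. Ondrus and E. Wiesner, \emph{Modules induced from polynomial subalgebras of the Virasoro algebra}, J. Algebra \textbf{504} (2018), 54--84. Numbering follows arXiv:1712.08646.

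\bibitem{P25} T. A. Pham, \emph{The orbit method for the Virasoro algebra}, arXiv:2504.14670.

\bibitem{TZ16} H. Tan and K. Zhao, \emph{Irreducible Virasoro modules from tensor products}, Ark. Mat. \textbf{54} (2016), 181--200.

\bibitem{TZ13} H. Tan and K. Zhao, \emph{Irreducible Virasoro modules from tensor products (II)}, J. Algebra \textbf{394} (2013), 357--373.

\end{thebibliography}

\end{document}
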